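# Sharp relaxation rates for the Fokker–Planck equation with a prescribed mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberle, Niethammer and Schlichting proved that the Fokker–Planck equation with a prescribed first moment relaxes at least at the rate given by unconstrained logarithmic Sobolev constants. We find the exact exponent, in every dimension. It is the minimum of three terms, coming from a constrained spectral gap, the forcing, and the tails of the initial datum. For double-well potentials on the line we prove Eyring–Kramers formulas, with prefactors, for this gap and for the optimal global rate.

## 1. Setting and previous results

We study

$$\partial_t\rho=\nabla\cdot\big(\varepsilon\nabla\rho+(\nabla H-\sigma(t))\rho\big),\qquad \int_{\mathbb R^d} x\,\rho_t\,dx=\ell(t). \tag{1}$$

The multiplier is $\sigma(t)=\rho_t(\nabla H)+\dot\ell(t)$, where $\rho(g)=\int g\,d\rho$. We identify measures with their densities and assume throughout:

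**(H)** $H\in C^2(\mathbb R^d)$ and $\|\nabla^2H\|\le L$. Moreover $H=V+W$, where $\nabla^2V\ge c_0>0$ and $W,\nabla W$ are bounded.

For $d=1$, (H) holds whenever $H''$ is bounded and $\liminf_{|x|\to\infty}H''>0$. Indeed, take $W$ compactly supported, with $-W''$ even, of integral zero, large on a long interval, and at worst slightly negative elsewhere. So (H) covers the setting of [ENS], where $\varepsilon=\nu^2$.

Put $H_\sigma=H-\sigma\cdot x$ and let $\gamma_\sigma\propto e^{-H_\sigma/\varepsilon}$ be the Gibbs probability measure. The log-partition function is strictly convex and superlinear. Hence each $\ell$ is the mean of exactly one $\gamma_{\lambda(\ell)}$. Fix $\ell^*$ and write $\lambda=\lambda(\ell^*)$, $\gamma=\gamma_\lambda$ and $U=H_\lambda$. With $\mathrm{KL}$ the relative entropy, set

$$F(\rho)=\varepsilon\,\mathrm{KL}(\rho|\gamma),\qquad D_\sigma(\rho)=\int|\varepsilon\nabla\log\rho+\nabla H-\sigma|^2d\rho,\qquad D(\rho)=\min_\sigma D_\sigma(\rho).$$

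The minimum is attained at $\sigma=\rho(\nabla H)$. Let $\tau(\sigma)$ be the largest constant in the logarithmic Sobolev inequality $\tau(\sigma)\,\varepsilon\,\mathrm{KL}(\cdot|\gamma_\sigma)\le D_\sigma$.

**Solutions.** We assume that $F(\rho_0)<\infty$, that $\rho_0$ has mean $\ell(0)$, and that $\ell$ is continuous. Put $\delta(t)=\ell(t)-\ell^*$. The Lipschitz McKean–Vlasov equation

$$dY_t=-\big[\nabla H(Y_t+\delta(t))-\mathbb E\nabla H(Y_t+\delta(t))\big]dt+\sqrt{2\varepsilon}\,dB_t,\qquad Y_0+\delta(0)\sim\rho_0, \tag{2}$$

has a unique solution. Its law $\mu_t$ has mean $\ell^*$, and we let $\rho_t$ be the law of $Y_t+\delta(t)$. For Lipschitz $\ell$ this is the solution of (1) considered in [ENS], because a linear Fokker–Planck equation with Lipschitz drift has only one probability solution.

**Previous results.** The main long-time theorem of [ENS, §4.2] assumes $d=1$ and $\dot\ell\in L^1\cap L^\infty$. It states

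$$\mathrm{KL}(\rho_t|\gamma_{\lambda(\ell(t))})\le e^{-\tau t}\,\mathrm{KL}(\rho_0|\gamma_{\lambda(\ell(0))})+C\int_0^te^{-\tau(t-s)}|\dot\ell(s)|\,ds,\qquad \tau=\inf_{|\sigma|\le\|\sigma(\cdot)\|_\infty}\tau(\sigma).$$

If $|\dot\ell|\le Ce^{-\kappa t}$, this gives the exponent $\min\{\tau,\kappa\}$, and $\tau\le\tau(\lambda)$. For a double well whose largest barrier over all tilts is $h$, [ENS, §4.3] gives the rate $c\,\varepsilon e^{-h/\varepsilon}$. This improves to $c\,\varepsilon$ if $H_\lambda$ has a single well and the data are well prepared.

I know of no later improvement of these rates for nonconvex $H$. The closest works are these.

- Aboubacrine Assadek [A] treats general time-independent constraints. Exponential decay is obtained there by assuming geodesic convexity, strong dissipativity, or a constrained logarithmic Sobolev inequality.
- Herrmann, Niethammer and Velázquez study Kramers-type transitions in (1), formally in [HNV1] and through a rigorous rate-independent limit in [HNV2].
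- Without a constraint, Menz and Schlichting [MS] prove Eyring–Kramers formulas for the Poincaré and logarithmic Sobolev constants.
- For unconstrained mean-field Langevin dynamics, Wang and Chizat [WC] bound the local rate from below and conjecture a spectral formula for its exact value.

## 2. New results

Let $\mathcal A$ be the space of affine functions. Unmarked norms, inner products and distances are those of $L^2(\gamma)$. Define

$$\Lambda=\inf_{v\in H^1(\gamma)\setminus\mathcal A}\frac{\varepsilon\|\nabla v\|^2}{\operatorname{dist}(v,\mathcal A)^2},\qquad 
\alpha=\inf_{\substack{\rho(x)=\ell^*\\ 0<F(\rho)<\infty}}\frac{D(\rho)}{F(\rho)},\qquad 
c_H=\liminf_{|x|\to\infty}\frac{x\cdot\nabla H(x)}{|x|^2}.$$

Replacing $\mathcal A$ by the constants gives the usual spectral gap $\Lambda_0\le\Lambda$.

**Theorem 1 (global estimate).** We have $0<\inf_\sigma\tau(\sigma)\le\alpha\le2\Lambda$. The function $E(t)=F(\mu_t)$ satisfies

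$$\big|\sqrt{F(\rho_t)}-\sqrt{E(t)}\big|\le\sqrt{L/2}\,|\delta(t)|$$

and, for every $\theta\in(0,1)$,

$$E(t)\le e^{-(1-\theta)\alpha t}E(0)+\frac{L^2}{4\theta}\int_0^te^{-(1-\theta)\alpha(t-s)}|\delta(s)|^2ds .$$

In particular, $F(\rho_t)\to0$ if and only if $\ell(t)\to\ell^*$. If $\ell\equiv\ell^*$, then $\alpha$ is the largest constant such that $F(\rho_t)\le e^{-\alpha t}F(\rho_0)$ for all data and all $t$.

Here the forcing enters quadratically, and no derivative of $\ell$ is needed.

**Theorem 2 (exact exponent).** Suppose $\int|x|^pd\rho_0<\infty$ for some $p\ge2$, and $|\delta(t)|\le Ce^{-\kappa t}$ for some $\kappa>0$. For every $r<\min\{2\kappa,\,pc_H\}$ there is a constant $C_r$, depending on the data, such that

$$F(\rho_t)\le C_r\big(e^{-2\Lambda t}+e^{-rt}\big). \tag{3}$$

None of the three exponents can be improved:

- **(a)** For every $H$, $\varepsilon$ and $\ell\equiv\ell^*$, there is a datum with $\rho_0/\gamma$ smooth and bounded such that $\|\rho_t-\gamma\|_{L^1(dx)}\ge ce^{-\Lambda t}$ and $F(\rho_t)\ge ce^{-2\Lambda t}$.
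- **(b)** Every solution satisfies $F(\rho_t)\ge c|\delta(t)|^2$.
- **(c)** Suppose the lower limit defining $c_H$ is a limit, or that $d=1$ and $H'(x)/x$ has limits at $\pm\infty$. For $\ell\equiv\ell^*$ and every $p\ge2$, some datum with finite $p$-th moment has $F(\rho_t)\ge e^{-(pc_H+o(1))t}$.

If $d=1$, then $\tau(\lambda)\le2\Lambda_0<2\Lambda$ and $\tau(\lambda)\le2c_H$.

The quantity $F(\rho_t)$ controls $\mathrm{KL}(\rho_t|\gamma_{\lambda(\ell(t))})$, $|\sigma(t)-\dot\ell(t)-\lambda|^2$ and $\|\rho_t-\gamma\|_{L^1}^2$, by (4), (5) and Pinsker's inequality. So the exponent $\min\{2\Lambda,2\kappa,pc_H\}$ is never worse than that of [ENS]. When $p>2$ it is strictly better for every potential.

### Double wells

Let $d=1$, with $H''$ bounded and $\liminf_{|x|\to\infty} H''>0$. Suppose $H''<0$ on a nonempty interval $(z_-,z_+)$ and $H''>0$ outside $[z_-,z_+]$.

For $\sigma\in\Sigma=(H'(z_+),H'(z_-))$, the function $H_\sigma$ has three critical points $x_-(\sigma)<x_0(\sigma)<x_+(\sigma)$. Its barriers and Kramers rates are

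$$h_\pm(\sigma)=H_\sigma(x_0)-H_\sigma(x_\pm),\qquad k_\pm(\sigma)=\frac{\sqrt{H''(x_\pm)|H''(x_0)|}}{2\pi}\,e^{-h_\pm(\sigma)/\varepsilon}.$$

Since $h_\pm'=x_\pm-x_0$, there is a unique $\sigma_M$ with $h_+(\sigma_M)=h_-(\sigma_M)=:h$. Put $\Delta=\min\{h_+,h_-\}$ on $\Sigma$ and $\Delta=0$ elsewhere. This function is continuous. On $\overline\Sigma$ it increases strictly up to $\sigma_M$ and decreases strictly afterwards.

The coexistence interval is $J=[x_-(\sigma_M),x_+(\sigma_M)]$. Let $\sigma_0=\sigma_M$ if $\ell^*\in J$, and $\sigma_0=H'(\ell^*)$ otherwise.

**Theorem 3 (constrained Eyring–Kramers formulas).** Fix any $\ell^*$ and let $\varepsilon\to0$. Then $\lambda\to\sigma_0$, and both $\varepsilon\log\alpha$ and $\varepsilon\log\Lambda$ tend to $-\Delta(\sigma_0)$. More precisely:

**(i)** Suppose $\ell^*$ lies in the interior of $J$. Evaluating at $\sigma_M$, write $\ell^*=m_-x_-+m_+x_+$ with $m_-+m_+=1$, and put

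$$a=x_0-x_-,\quad b=x_+-x_0,\quad \chi=\frac{m_-}{H''(x_-)}+\frac{m_+}{H''(x_+)},\quad j=(m_-k_-)^{\frac b{a+b}}(m_+k_+)^{\frac a{a+b}}.$$

Then

$$\Lambda\sim\frac{(a+b)^2}{\chi}\,\frac j\varepsilon,\qquad \alpha\sim2\Theta\Lambda,\qquad \Theta=\min_{s\in\mathbb R}\Big(\frac1{a+b}\int_{-b}^ae^{sy}dy\Big)^2 .$$

Here $0<\Theta\le1$, with equality exactly when $a=b$.

**(ii)** Suppose $\ell^*>\max J$ and $\sigma_0\in\Sigma$. Then

$$\Lambda\sim k_-(\lambda),\qquad \alpha\sim\frac{4\varepsilon\,k_-(\lambda)}{h_+(\sigma_0)-h_-(\sigma_0)}.$$

The case $\ell^*<\min J$ follows by reflection.

**(iii)** If $\sigma_0\notin\overline\Sigma$, then $\Lambda\to2H''(\ell^*)$ and $\liminf\alpha>0$.

In (i) both rates have order $\varepsilon^{-1}e^{-h/\varepsilon}$. This gains a factor $\varepsilon^{-2}$ over the rate in [ENS], and a factor $\varepsilon^{-1}$ even over the unconstrained spectral gap. In (ii) the gain over [ENS] is exponential. In (iii) the global rate has order one for all data, well prepared or not. At the four values of $\ell^*$ separating these regimes, only the exponential order is claimed.

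## 3. Tools and proof of Theorem 1

Say that $\nu$ satisfies $\mathrm{LSI}(C_0)$ if $\operatorname{Ent}_\nu(u^2)\le C_0\int|\nabla u|^2d\nu$ for all $u$. We use these standard facts; see [BGL] for the first three.

- **(S1)** A density $e^{-G}$ on a convex set with $\nabla^2G\ge c>0$ satisfies $\mathrm{LSI}(2/c)$ (Bakry–Émery). Multiplying a density by $e^\varphi$ multiplies the constant by at most $e^{\operatorname{osc}\varphi}$ (Holley–Stroock).
- **(S2)** $\mathrm{LSI}(C_0)$ implies $\operatorname{Var}_\nu u\le\frac{C_0}2\int|\nabla u|^2d\nu$ and $|\rho(x)-\nu(x)|^2\le C_0\mathrm{KL}(\rho|\nu)$. It also implies hypercontractivity: for $1<q_0<q<\infty$, the diffusion semigroup is a contraction $L^{q_0}\to L^q$ after a finite time.
- **(S3)** If $\nabla^2U\ge-L$, the semigroup $P_t$ of $dX=-\nabla U(X)dt+\sqrt2\,dB$ satisfies Wang's Harnack inequality: for $g\ge0$ and $m>1$,
$$(P_1g(y))^m\le P_1(g^m)(z)\exp\big(C_L\tfrac m{m-1}|y-z|^2\big).$$
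- **(S4)** The HWI inequality [V, Cor. 20.13] gives
$$\varepsilon\mathrm{KL}(\rho|\gamma_\sigma)-\varepsilon\mathrm{KL}(\tilde\rho|\gamma_\sigma)\le W_2(\rho,\tilde\rho)\sqrt{D_\sigma(\rho)}+\tfrac L2W_2(\rho,\tilde\rho)^2.$$
- **(S5)** For probability measures on two points [DS],
$$\mathrm{KL}(P|Q)\le Q_+Q_-\frac{\log(Q_+/Q_-)}{Q_+-Q_-}\Big(\sqrt{P_+/Q_+}-\sqrt{P_-/Q_-}\Big)^2.$$

**Proof of Theorem 1.** Since $\log(\gamma_{\lambda(\ell)}/\gamma_\sigma)$ is affine, every $\rho$ of mean $\ell$ satisfies

$$\mathrm{KL}(\rho|\gamma_\sigma)=\mathrm{KL}(\rho|\gamma_{\lambda(\ell)})+\mathrm{KL}(\gamma_{\lambda(\ell)}|\gamma_\sigma). \tag{4}$$

As in [ENS], it follows that $D(\rho)\ge\tau(\rho(\nabla H))F(\rho)$ when $\rho$ has mean $\ell^*$. So $\alpha\ge\inf\tau$, which is positive by (H) and (S1).

The translate of a measure $\mu$ by $y$ has free energy

$$0\le F(\mu)+\mu\big(U(\cdot+y)-U\big)\le F(\mu)+y\cdot\mu(\nabla U)+\tfrac L2|y|^2 .$$

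Optimising in $y$ gives

$$|\mu(\nabla U)|^2\le2LF(\mu). \tag{5}$$

Inserting (5) in the previous line shows that translation by $y$ changes $\sqrt F$ by at most $\sqrt{L/2}\,|y|$. This compares $F(\rho_t)$ with $E(t)$.

Put $\xi=\varepsilon\nabla\log\mu_t+\nabla U$ and $\zeta=\nabla H(\cdot+\delta)-\nabla H$, so that $|\zeta|\le L|\delta|$. By (2),

$$\partial_t\mu_t=\nabla\cdot\big(\mu_t[\xi-\mu_t(\xi)+\zeta-\mu_t(\zeta)]\big).$$

The drift in (2) is Lipschitz and the initial entropy is finite. Hence the Fisher information is locally integrable in time [BKRS, §7.4], and the chain rule [AGS, Ch. 10] applies. It gives

$$E'=-D(\mu_t)-\int(\xi-\mu_t(\xi))\cdot\zeta\,d\mu_t\le-(1-\theta)D(\mu_t)+\frac{L^2|\delta|^2}{4\theta}. \tag{6}$$

Gronwall's lemma gives the stated estimate. Conversely, $F(\rho_t)\ge c|\delta(t)|^2$ by (S2), which also proves Theorem 2(b).

Now let $\ell\equiv\ell^*$. Letting $\theta\to0$ gives decay at rate $\alpha$. For optimality, put $\Gamma(t)=F(\rho_0)-F(\rho_t)=\int_0^tD(\rho_s)ds$. The Benamou–Brenier formula gives $W_2(\rho_0,\rho_t)^2\le t\Gamma$. By (4) and (S4),

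$$\Gamma\le\sqrt{t\Gamma D(\rho_0)}+Lt\Gamma/2 .$$

So $\limsup_{t\downarrow0}\Gamma(t)/t\le D(\rho_0)$, and no rate larger than $\alpha$ holds for all data.

Finally, $\alpha\le2\Lambda$ follows from Theorem 2(a), whose proof does not use this inequality. ∎

## 4. Proof of Theorem 2

Replacing $H(x)$ by $H(\sqrt\varepsilon x)/\varepsilon$ changes none of the rates, so we take $\varepsilon=1$.

We have $x\cdot\nabla U\ge c|x|^2-C$ and

$$\int v^2\,x\cdot\nabla U\,d\gamma=\int(d\,v^2+2v\,x\cdot\nabla v)\,d\gamma .$$

Together these give

$$\big\||x|v\big\|\le C(\|v\|+\|\nabla v\|). \tag{7}$$

Hence $H^1(\gamma)$ embeds compactly in $L^2(\gamma)$. Adding affine functions to $v$ shows that $\Lambda$ is the minimum of $\|\nabla v-\gamma(\nabla v)\|^2$ over unit vectors $v\perp\mathcal A$. A minimiser $\psi$ satisfies

$$\langle\nabla v-\gamma(\nabla v),\nabla\psi\rangle=\Lambda\langle v,\psi\rangle\qquad(v\in H^1(\gamma),\ v\perp\mathcal A). \tag{8}$$

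Put $\phi(f)=f\log f-f+1$, so that $(\sqrt f-1)^2\le\phi(f)\le(f-1)^2$.

### 4.1 Dissipation controls the Hellinger distance with the sharp constant

**Lemma 4.** If $\mu=f\gamma$ has mean $\ell^*$ and $F(\mu)<\infty$, then

$$D(\mu)\ge4\Lambda\|\sqrt f-1\|^2-CF(\mu)^{3/2}.$$

*Proof.* Put $w=\sqrt f-1$, $s=\mu(\nabla U)$ and $F=F(\mu)$. Since $\|w\|^2\le F$, we may assume $D(\mu)\le4\Lambda F$. By (5),

$$4\|\nabla w\|^2=D(\mu)+|s|^2\le CF.$$

For $v\in\mathcal A$, the constraint says $\int v(2w+w^2)d\gamma=0$. So (7) gives

$$|\langle v,w\rangle|\le\tfrac12\|w\|\,\|vw\|\le CF\|v\|.$$

Hence $\operatorname{dist}(w,\mathcal A)\ge\|w\|-CF$. Applying the definition of $\Lambda$ to $2w-s\cdot x$, we obtain

$$\sqrt{D(\mu)}=\|2\nabla w-s-sw\|\ge2\sqrt\Lambda\operatorname{dist}(w,\mathcal A)-|s|\|w\|\ge2\sqrt\Lambda\|w\|-CF .$$

Since $\|w\|\le\sqrt F$, the lemma follows. ∎

### 4.2 The entropy becomes quadratic, up to a tail term

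**Lemma 5.** Assume the hypotheses of Theorem 2 and write $\mu_t=f_t\gamma$. For every $0<r<pc_H$ there is $\eta>0$ such that, for large $t$,

$$E(t)\le(2+Ce^{-\eta t})\|\sqrt{f_t}-1\|^2+Ce^{-rt}.$$

*Proof.* Write (2) as

$$dY=(-\nabla U(Y)+R_t(Y))dt+\sqrt2\,dB,\qquad R_t=\nabla U-\nabla U(\cdot+\delta(t))+\rho_t(\nabla U).$$

We regard $R_t$ as a given drift. By Theorem 1 and (5), $\|R_t\|_\infty\le Ce^{-\beta t}$ for some $\beta>0$. Choose $c'<c_H$ and $\theta\in(0,1)$ with $pc'(1-\theta)\ge r$.

*Step 1: a pathwise bound.* Let $dG=-G\,dt+\sqrt2\,dB$ with $G_0=0$, and put $Z=Y-G$. Since $z\cdot\nabla U(z)\ge c'|z|^2-C|z|$,

$$\tfrac d{dt}|Z|\le-c'|Z|+C+(L+1)|G|\quad\text{a.e.}$$

Therefore

$$|Y_t|\le e^{-c't}|Y_0|+\Xi_t,\qquad \Xi_t=C+|G_t|+(L+1)\int_0^te^{-c'(t-s)}|G_s|ds. \tag{9}$$

The variable $\Xi_t$ is independent of $Y_0$. By Jensen's inequality, $\sup_t\mathbb Ee^{c\,\Xi_t^2}<\infty$ for some $c>0$.

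*Step 2: kernel bounds.* Let $p_1(y,\cdot)$ be the density of $P_1$ with respect to $\gamma$. Integrating (S3) over $|z|\le1$ against $\gamma$ and using duality gives

$$\|p_1(y,\cdot)\|_{L^q(\gamma)}\le C\exp\big(C_L(q-1)(1+|y|)^2\big),\qquad q>1. \tag{10}$$

By Girsanov's theorem and Cauchy–Schwarz,

$$\big|\mathbb E[g(Y_t)\mid Y_{t-1}=y]\big|\le C(P_1g^2(y))^{1/2}\le Ce^{C|y|^2}\|g\|_{L^4(\gamma)}.$$

Jensen's inequality gives $\mathrm{KL}(f\gamma|\gamma)\le4\log\|f\|_{L^{4/3}(\gamma)}$. Consequently

$$\mathrm{KL}\big(\mathrm{Law}(Y_t\mid Y_{t-1}=y)\,\big|\,\gamma\big)\le C(1+|y|^2). \tag{11}$$

*Step 3: particles that start far away.* Fix a large $t$. Put $T=(1-\theta)t\le t-1$, $\Omega=\{|Y_0|\le e^{c'T}\}$ and $\pi=\mathbb P(\Omega^c)$. Conditioning on $\Omega$ and $\Omega^c$ gives

$$f_t=(1-\pi)f^{\rm in}+\pi f^{\rm out}.$$

By (11), convexity of entropy, (9) and Markov's inequality,

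$$\pi+\pi\,\mathrm{KL}(f^{\rm out}\gamma|\gamma)\le C\,\mathbb E\big[1+e^{-2c'T}|Y_0|^2;\Omega^c\big]\le Ce^{-pc'T}\le Ce^{-rt}. \tag{12}$$

*Step 4: the other particles.* By (9), the law $\nu$ of $Y_T$ given $\Omega$ satisfies $\int e^{c|y|^2}d\nu\le C$, uniformly in $t$. By (10), the density of $\nu P_1$ is then bounded in $L^{q_0}(\gamma)$ for some $q_0>1$.

Let $k$ be the density of $\nu P_{t-T}$. Apply hypercontractivity, then the spectral gap, then hypercontractivity again. For every $q<\infty$ and $t\ge t_q$ this gives

$$\|k-1\|_{L^q(\gamma)}\le C_qe^{-\Lambda_0\theta t}.$$

Let $X$ be the unperturbed diffusion on $[T,t]$ started from $\nu$. Let $\mathcal M$ be the Girsanov density that adds the drift $R$. The Burkholder–Davis–Gundy inequality gives $\|\mathcal M-1\|_{L^{2q}(\mathbb P)}\le C_qe^{-\beta T}$. Since $f^{\rm in}(y)=k(y)\mathbb E[\mathcal M\mid X_t=y]$,

$$\int|f^{\rm in}-k|^qd\gamma\le\Big(\int k^{2q-1}d\gamma\Big)^{1/2}\big(\mathbb E|\mathcal M-1|^{2q}\big)^{1/2}\le C_qe^{-q\beta T}.$$

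Put $g_1=(1-\pi)f^{\rm in}-1$ and $g_2=\pi f^{\rm out}$, so that $f_t=1+g_1+g_2$. Let $2\eta=\min\{\Lambda_0\theta,\beta(1-\theta),r\}$, which does not depend on $q$. We have shown

$$\|g_1\|_{L^q(\gamma)}\le C_qe^{-2\eta t}. \tag{13}$$

*Step 5: conclusion.* Fix $q\ge2$ with $(q+2)\eta\ge r$, and split $\int\phi(f_t)d\gamma$ over three sets.

- Where $|f_t-1|\le2e^{-\eta t}$, Taylor's formula gives $\phi(f_t)\le(2+Ce^{-\eta t})(\sqrt{f_t}-1)^2$.
- Elsewhere, if $g_2\le|g_1|$, then $|g_1|>e^{-\eta t}$ and $\phi(f_t)\le4g_1^2\le4e^{(q-2)\eta t}|g_1|^q$. By (13) this set contributes at most $Ce^{-(q+2)\eta t}$.
- If $g_2>|g_1|$, then $1<f_t\le1+2g_2$, so $\phi(f_t)\le Cg_2(1+\log_+g_2)$. By (12) this set contributes at most $Ce^{-rt}$. ∎

### 4.3 Proof of (3)

Increasing $r$ slightly, we may assume $0<r\ne2\Lambda$. By Theorem 1, $E(t)$ decays exponentially. Lemmas 4 and 5 therefore give, for some $0<\eta\le2\kappa-r$ and large $t$,

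$$D(\mu_t)\ge(2\Lambda-Ce^{-\eta t})E(t)-Ce^{-rt}.$$

Using (6) with $\theta=e^{-\eta t}$, we get

$$E'\le-(2\Lambda-Ce^{-\eta t})E+Ce^{-rt}.$$

Since $e^{-\eta t}$ is integrable, $E(t)\le C(e^{-2\Lambda t}+e^{-rt})$. Finally, $F(\rho_t)\le2E(t)+L|\delta(t)|^2$. ∎

### 4.4 Sharpness

**Proof of (a).** Let $\ell\equiv\ell^*$ and $\rho_t=(1+g_t)\gamma$ with $g_0\in L^2(\gamma)$. The drift perturbation $s(t)=\rho_t(\nabla U)$ is bounded. So $g$ is the variational solution, in $L^2_{\rm loc}([0,\infty);H^1(\gamma))$, of

$$\langle\partial_tg,v\rangle=-\langle\nabla g-s,\nabla v\rangle+\langle sg,\nabla v\rangle. \tag{14}$$

Here $g\perp\mathcal A$ and $s=\gamma(g\nabla U)=\gamma(\nabla g)$. Hence $|s|\le C\|g\|$ and $\|\nabla g-s\|^2\ge\Lambda\|g\|^2$. Taking $v=g$ gives

$$\tfrac12\tfrac d{dt}\|g\|^2=-\|\nabla g-s\|^2+\langle sg,\nabla g-s\rangle\le-(1-C\|g\|)\|\nabla g-s\|^2 .$$

If $\|g_0\|$ is small, it follows that $\|g_t\|\le2\|g_0\|e^{-\Lambda t}$.

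Taking $v=\psi$ in (14) and using (8) gives $\frac d{dt}\langle g,\psi\rangle=-\Lambda\langle g,\psi\rangle+O(\|g\|^2)$. Therefore

$$\big|e^{\Lambda t}\langle g_t,\psi\rangle-\langle g_0,\psi\rangle\big|\le C\|g_0\|^2 .$$

Choose $\varphi\in C_c^\infty\cap\mathcal A^\perp$ with $\langle\varphi,\psi\rangle>0$, and let $g_0$ be a small positive multiple of $\varphi$. Then, for every $N$,

$$ce^{-\Lambda t}\le\langle g_t,\psi\rangle\le N\|g_t\|_{L^1(\gamma)}+Ce^{-\Lambda t}\|\psi1_{\{|\psi|>N\}}\|.$$

A large $N$ gives the $L^1$ bound. Pinsker's inequality gives the bound on $F$.

**Proof of (c).** Let $\rho_0$ be proportional to $(2+|x-\ell^*|)^{-d-p}\log^{-2}(2+|x-\ell^*|)$, and fix $c''>c_H$. If the lower limit is a limit, then $z\cdot\nabla U(z)\le c''|z|^2+C|z|$. Step 1 of Lemma 5, with the inequalities reversed, gives $|Y_t|\ge e^{-c''t}|Y_0|-\Xi_t$, with $\Xi_t$ of the same form as in (9). Thus, for $S=\{|x|>t\}$,

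$$\rho_t(S)\ge\mathbb P(|Y_0|>2te^{c''t})\,\mathbb P(\Xi_t\le t)=e^{-(pc''+o(1))t}.$$

Since $\gamma(S)\le Ce^{-ct^2}$, Jensen's inequality gives

$$F(\rho_t)\ge\gamma(S)\,\phi\big(\rho_t(S)/\gamma(S)\big)\ge\rho_t(S)$$

for large $t$. Now let $c''\downarrow c_H$. In the one-dimensional alternative, reflect so that $H'(x)/x\to c_H$ at $+\infty$, and use the positive parts of $Y$ and $Z$ in place of their moduli.

**The comparisons for $d=1$.** By (S2), $\tau(\lambda)\le2\Lambda_0$. Suppose $\Lambda=\Lambda_0$. Then $v=\psi-\gamma(\psi')x$ has $\|v'\|^2=\Lambda_0$ and variance at least one, so it is extremal in the Poincaré inequality. But $v'$ has mean zero, so it changes sign. A primitive of $|v'|$ then has the same energy and strictly larger variance, a contradiction.

Next, test the logarithmic Sobolev inequality on a smooth symmetric bump centred at $y$. This gives $\tau(\lambda)U(y)\le U'(y)^2+O(|y|)$ as $|y|\to\infty$. Integrating the resulting bound on $(\sqrt U)'$ yields $U(y)\ge(\tau(\lambda)/4-o(1))y^2$. Hence $U'(y)/y\ge\tau(\lambda)/2-o(1)$, that is, $\tau(\lambda)\le2c_H$. ∎

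## 5. Proof of Theorem 3

We decompose into wells, following the strategy of [MS]. The new points are that the constraint determines the relevant multiplier, and that it makes the free energy quadratic in that multiplier. The role of small variations of the multiplier was identified formally in [HNV1].

Let $M(\sigma)$ be the mean of $\gamma_\sigma$. Since $\varepsilon=\operatorname{Cov}_{\gamma_\sigma}(x,H')\le L\operatorname{Var}_{\gamma_\sigma}(x)$,

$$M'(\sigma)=\operatorname{Var}_{\gamma_\sigma}(x)/\varepsilon\ge1/L. \tag{15}$$

For $\sigma\ne\sigma_M$, $M(\sigma)$ converges to the global minimiser of $H_\sigma$. This minimiser lies below $\ell^*$ if $\sigma<\sigma_0$ and above $\ell^*$ if $\sigma>\sigma_0$. Hence $\lambda\to\sigma_0$.

For $\sigma\in\Sigma$, let $I_-=(-\infty,x_0(\sigma))$ and $I_+=(x_0(\sigma),\infty)$. A superscript $\pm$ denotes conditioning on $I_\pm$.

### 5.1 Rough bounds and localisation of the multiplier

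**Lemma 6.** Let $\varepsilon\le1$. With constants depending only on $H$:

- $\tau(\sigma)\ge c\,\varepsilon^4e^{-\Delta(\sigma)/\varepsilon}$ for all $\sigma$;
- $\gamma_\sigma^\pm$ satisfies $\mathrm{LSI}(C\varepsilon^{-3})$ for $\sigma\in\Sigma$.

Moreover, $\tau(\sigma)$ has a positive lower bound, uniform in $\varepsilon$, on each compact subset of $\mathbb R\setminus\overline\Sigma$.

*Proof.* Suppose $G$ is locally Lipschitz on an interval containing $x_*$, with $0<k\le G'(x)/(x-x_*)\le K$ a.e. The map

$$y=\operatorname{sgn}(x-x_*)\sqrt{2(G(x)-G(x_*))}$$

has derivative in $[k/\sqrt K,K/\sqrt k]$. It sends $e^{-G/\varepsilon}dx$ to a multiple of $e^{-y^2/2\varepsilon}\frac{dx}{dy}dy$. By (S1), the probability measure proportional to $e^{-G/\varepsilon}$ satisfies

$$\mathrm{LSI}\big(2\varepsilon K^{5/2}k^{-7/2}\big). \tag{16}$$

Taking $G=H_\sigma$ proves the last assertion.

For the others, let $I$ be $\mathbb R$ or $I_\pm$, and let $x_*$ minimise $H_\sigma$ on $I$. Let $G_0(x)$ be the maximum of $H_\sigma$ between $x_*$ and $x$. Then $0\le G_0'/(x-x_*)\le L$. If $I=\mathbb R$ we have $0\le G_0-H_\sigma\le\Delta(\sigma)$, and if $I=I_\pm$ we have $G_0=H_\sigma$.

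By (H), there is $R$ depending only on $H$ such that $G_0=H_\sigma$ and $H_\sigma'/(x-x_*)\ge c_0/2$ for $|x-x_*|\ge R$. So

$$G=G_0+\varepsilon\min\{(x-x_*)^2,R^2\}$$

satisfies the hypothesis of (16) with $k=c\varepsilon$ and $K=L+2$. Apply (S1) to return from $G$ to $H_\sigma$. Finally, $\mathrm{LSI}(C_0)$ for $\gamma_\sigma$ means $\tau(\sigma)\ge4\varepsilon/C_0$. ∎

**Lemma 7.** Along a sequence $\varepsilon\to0$, let $\rho$ have mean $\ell^*$ and $0<F(\rho)<\infty$. Suppose

$$D(\rho)/F(\rho)\to0,\qquad \limsup\varepsilon\log\big(D(\rho)/F(\rho)\big)\le-\Delta(\sigma_0).$$

Then $F(\rho)$ is bounded and $\sigma:=\rho(H')\to\sigma_0$.

*Proof.* By (4), and (S1) applied to $V-\sigma x$,

$$F\le\varepsilon\mathrm{KL}(\rho|\gamma_\sigma)\le\operatorname{osc}W+\frac{(\sqrt D+\|W'\|_\infty)^2}{2c_0}.$$

So $F$ is bounded and $D\to0$. Expanding the square and integrating by parts, as in [HNV2], gives $\operatorname{Var}_\rho(H')\le D+2L\varepsilon\to0$.

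Since $|H'(x)-H'(y)|\ge c_0|x-y|-C$, the second moments of $\rho$ are bounded, and so is $\sigma$. Along a subsequence, $\sigma\to\sigma_1$ and $\rho$ converges weakly to a measure of mean $\ell^*$ supported in $\{H'=\sigma_1\}$. From $D/F\ge\tau(\sigma)$ and Lemma 6 we get $\Delta(\sigma_1)\ge\Delta(\sigma_0)$.

If $\ell^*\in J$, this forces $\sigma_1=\sigma_M$. Suppose $\ell^*>\max J$. The equation $H'=\sigma_1$ has a root at least $\ell^*$, so $\sigma_1\ge\sigma_0>\sigma_M$. If $\sigma_1>\sigma_0$, it must also have a root below $\ell^*$. Then $\sigma_1\in\overline\Sigma$ and $\Delta(\sigma_1)<\Delta(\sigma_0)$, a contradiction. The case $\ell^*<\min J$ is symmetric. ∎

Apply Lemma 7 to near-minimisers of $D/F$, and use $D/F\ge\tau(\sigma)$ with Lemma 6. Arguing by contradiction, we obtain

$$\liminf\varepsilon\log\alpha\ge-\Delta(\sigma_0),\qquad\text{and}\qquad \liminf\alpha>0\ \text{ if }\sigma_0\notin\overline\Sigma. \tag{17}$$

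### 5.2 The case $\sigma_0\notin\Sigma$

Let $x_*$ minimise $H_\lambda$. By Laplace's method, the law of $y=(x-x_*)/\sqrt\varepsilon$ under $\gamma$ converges, with all moments, to the centred Gaussian of variance $1/H''(\ell^*)$. The test function $y^2$ gives $\limsup\Lambda\le2H''(\ell^*)$.

If $\sigma_0\notin\overline\Sigma$, the rescaled potentials $\tilde U$ satisfy $cy^2\le y\tilde U'\le Ly^2$. So (7) holds in the variable $y$, uniformly in $\varepsilon$. The minimisers $\psi$ are bounded in the weighted $H^1$ norms, because the mean of $\psi'$ equals $\langle\psi,\tilde U'\rangle$. A subsequence converges locally, and (7) prevents loss of $L^2$ mass.

For the limiting Gaussian, the limit function has norm one and is orthogonal to $1$ and $y$. Its derivative has variance at most $\liminf\Lambda$. Its Hermite expansion then gives $\liminf\Lambda\ge2H''(\ell^*)$. With (17), this proves (iii).

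### 5.3 Two-well estimates

From now on $\sigma_0\in\Sigma$, and $\sigma$ depends on $\varepsilon$ with $\sigma\to\sigma_0$. Keeping $I_\pm$ split at $x_0(\sigma)$, define

$$Q_\pm=\gamma_\sigma(I_\pm),\qquad N_\pm=\gamma(I_\pm),\qquad A_\pm(\eta)=\varepsilon\log\int_{I_\pm}e^{-H_\eta/\varepsilon}dx .$$

The mean and variance of $\gamma_\eta^\pm$ are $A_\pm'(\eta)$ and $\varepsilon A_\pm''(\eta)$. By Laplace's method, uniformly for $\eta$ between $\lambda$ and $\sigma$,

$$A_\pm'(\eta)\to x_\pm(\sigma_0),\qquad A_\pm''(\eta)\to1/H''(x_\pm(\sigma_0)). \tag{18}$$

Let $\Psi(x)=(\gamma_\sigma^--\gamma_\sigma^+)((-\infty,x])\in[0,1]$. Since $\gamma_\sigma^+(v)-\gamma_\sigma^-(v)=\int v'\Psi\,dx$, Cauchy–Schwarz gives

$$\sup_v\frac{(\gamma_\sigma^+(v)-\gamma_\sigma^-(v))^2}{\int v'^2d\gamma_\sigma}=\mathcal R:=\int\frac{\Psi^2}{\gamma_\sigma}dx. \tag{19}$$

For a small fixed $r_0>0$ we claim

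$$\mathcal R\sim\int_{|x-x_0|<r_0}\frac{dx}{\gamma_\sigma},\qquad K_\pm:=\frac\varepsilon{\mathcal RQ_\pm}\sim k_\pm(\sigma). \tag{20}$$

Indeed, $\Psi\to1$ uniformly near $x_0$. By Laplace's method, the contribution of $[x_-,x_+]$ to $\mathcal R$ is asymptotic both to the displayed integral and to $\varepsilon/(Q_\pm k_\pm)$. On $[x_+,\infty)$, uniform convexity gives $\Psi\le C\sqrt\varepsilon\,\gamma_\sigma^+$. This half-line contributes at most $C\varepsilon/Q_+$, which is negligible. The left half-line is treated in the same way.

Now let $\rho=u^2\gamma_\sigma$ be a probability measure, with $u\ge0$. Put

$$P_\pm=\rho(I_\pm),\qquad r_\pm=\rho^\pm(x)-A_\pm'(\sigma),\qquad \omega=\varepsilon^{-4}\sqrt{D_\sigma(\rho)}.$$

Terms with $P_\pm=0$ are omitted below. Since $D_\sigma(\rho)=4\varepsilon^2\int u'^2d\gamma_\sigma$, Lemma 6 and (S2) give

$$\sum_\pm P_\pm\,\varepsilon\mathrm{KL}(\rho^\pm|\gamma_\sigma^\pm)\le C\omega^2,\qquad \sum_\pm P_\pm|r_\pm|\le C\omega. \tag{21}$$

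They also give

$$\big(\sqrt{P_\pm/Q_\pm}-\gamma_\sigma^\pm(u)\big)^2\le\operatorname{Var}_{\gamma_\sigma^\pm}u\le\frac{C}{\varepsilon^3Q_\pm}\int u'^2d\gamma_\sigma=o(\mathcal R)\int u'^2d\gamma_\sigma .$$

Combining this with (19), we obtain

$$D_\sigma(\rho)\ge(4-o(1))\,\varepsilon\big(\sqrt{P_-K_-}-\sqrt{P_+K_+}\big)^2. \tag{22}$$

**Test measures.** Let $v$ increase from $0$ to $1$, with $v'$ proportional to $1_{\{|x-x_0|<r_0\}}/\gamma_\sigma$. Let $u=u_-(1-v)+u_+v$, where the constants $u_\pm\ge0$ make $\rho=u^2\gamma_\sigma$ a probability measure. Then

$$\int u'^2d\gamma_\sigma\sim\frac{(u_+-u_-)^2}{\mathcal R},\qquad \sqrt{P_\pm/Q_\pm}=u_\pm+o(1)|u_+-u_-|.$$

So (22) is an asymptotic equality for these measures, and $\omega$ is exponentially small. The mean of $\rho$ depends continuously on $(u_-,u_+)$. It tends to $x_-(\sigma_0)$ if $u_+=0$, tends to $x_+(\sigma_0)$ if $u_-=0$, and equals $M(\sigma)$ if $u_+=u_-$.

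### 5.4 The gap $\Lambda$

Take $\sigma=\lambda$. By the Poincaré inequalities in the wells, any $v$ lies within $C\varepsilon^{-3/2}\|v'\|$ of $\sum_\pm\gamma^\pm(v)1_{I_\pm}$. So (19) gives

$$\sqrt{\varepsilon/\Lambda}=\sqrt{\mathcal R}\,\operatorname{dist}(1_{I_+},\mathcal A)+O(\varepsilon^{-3/2}).$$

Put $\bar d=A_+'(\lambda)-A_-'(\lambda)$ and $\bar\chi=\sum_\pm Q_\pm A_\pm''(\lambda)$. Then $\operatorname{Var}_\gamma(x)=Q_+Q_-\bar d^{\,2}+\varepsilon\bar\chi$ and $\operatorname{Cov}_\gamma(x,1_{I_+})=Q_+Q_-\bar d$. Hence

$$\operatorname{dist}(1_{I_+},\mathcal A)^2=\frac{Q_+Q_-\,\varepsilon\bar\chi}{Q_+Q_-\bar d^{\,2}+\varepsilon\bar\chi}.$$

Since $\mathcal RQ_+Q_-=\varepsilon/(K_++K_-)$ is exponentially large, the error term is negligible. Therefore

$$\Lambda\sim\big(k_+(\lambda)+k_-(\lambda)\big)\Big(1+\frac{Q_+Q_-\bar d^{\,2}}{\varepsilon\bar\chi}\Big). \tag{23}$$

The same argument with the constants in place of $\mathcal A$ gives $\Lambda_0\sim k_+(\lambda)+k_-(\lambda)$.

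Together, (17), §5.2, (23) and $\alpha\le2\Lambda$ prove the exponential orders for every $\ell^*$.

In case (ii), $Q_-$ and $k_+/k_-$ are exponentially small, so $\Lambda\sim k_-(\lambda)$.

In case (i), the mean constraint and (18) give $Q_\pm\to m_\pm$. By (20), $m_-k_-(\lambda)\sim m_+k_+(\lambda)$. Since $h_-'(\sigma_M)=-a$ and $h_+'(\sigma_M)=b$, this forces $\lambda-\sigma_M=O(\varepsilon)$. The derivative of $bh_-+ah_+$ vanishes at $\sigma_M$, so $k_-^bk_+^a$ has asymptotically equal values at $\lambda$ and $\sigma_M$. Hence

$$m_-k_-(\lambda)\sim m_+k_+(\lambda)\sim j, \tag{24}$$

and (23) becomes $\Lambda\sim j(a+b)^2/(\varepsilon\chi)$.

### 5.5 The constant $\alpha$ in case (i)

Let $\rho$ have mean $\ell^*$, let $\sigma\to\sigma_M$, and suppose $\omega\to0$. Put $z=\sigma-\lambda$. The constraint reads

$$\sum_\pm P_\pm\big(A_\pm'(\sigma)+r_\pm\big)=\ell^*=\sum_\pm N_\pm A_\pm'(\lambda).$$

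By (18) and (21), $N_\pm\to m_\pm$ and $|P_\pm-N_\pm|\le C(|z|+\omega)$. The chain rule for entropy gives the exact identity

$$F(\rho)=\varepsilon\mathrm{KL}(P|N)+\sum_\pm P_\pm\Big[\varepsilon\mathrm{KL}(\rho^\pm|\gamma_\sigma^\pm)+zr_\pm+A_\pm(\lambda)-A_\pm(\sigma)+zA_\pm'(\sigma)\Big].$$

The first term is $O(\varepsilon(z^2+\omega^2))$. Using (18), (21) and $|z|\omega\le\varepsilon z^2+\omega^2/\varepsilon$, we get

$$F(\rho)=\big(\tfrac\chi2+o(1)\big)z^2+O(\omega^2/\varepsilon). \tag{25}$$

Since $K_-/K_+=Q_+/Q_-$, we also have

$$w:=\log\frac{P_-K_-}{P_+K_+}=\log\frac{P_-N_+}{P_+N_-}+\frac1\varepsilon\int_\lambda^\sigma(A_+'-A_-')=(a+b+o(1))\frac z\varepsilon+O(\omega). \tag{26}$$

Write $z=2\varepsilon s$. By (20) and (24),

$$P_-K_-\sim j\,e^{(2a+o(1))s},\qquad P_+K_+\sim j\,e^{-(2b+o(1))s}. \tag{27}$$

*Lower bound.* Choose $\rho$ with $D/F\sim\alpha$ and put $\sigma=\rho(H')$. Since $\alpha\le2\Lambda$, Lemma 7 applies. So $\sigma\to\sigma_M$, $\omega\to0$ and $\omega^2/\varepsilon=o(F)$.

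By (25), $z\ne0$, $F\sim2\chi\varepsilon^2s^2$ and $\omega=o(|z|)$. Then (26) gives $w\sim2(a+b)s$, and (22) yields

$$\frac{\varepsilon\chi}{2j}\,\frac DF\ge(1-o(1))\frac{\big(\sqrt{P_-K_-}-\sqrt{P_+K_+}\big)^2}{js^2}=(1-o(1))\frac{P_-K_-}j\Big(\frac{1-e^{-w/2}}s\Big)^2. \tag{28}$$

Along a subsequence with $|s|\to\infty$, the right side tends to infinity by (27). Along a subsequence with $s\to s_0\in\mathbb R$, it tends to $\big(\int_{-b}^ae^{s_0y}dy\big)^2$; this includes $s_0=0$. Hence $\alpha\ge(2\Theta-o(1))\Lambda$.

*Upper bound.* Fix $s\ne0$ and set $\sigma=\lambda+2\varepsilon s$. By the intermediate value theorem, some test measure has mean $\ell^*$. For it, (22) is an asymptotic equality, and (25) and (27) apply. Thus

$$\alpha\le\frac{D_\sigma(\rho)}{F(\rho)}\sim\frac{2j}{\varepsilon\chi}\Big(\int_{-b}^ae^{sy}dy\Big)^2.$$

Taking the infimum over $s\neq0$ proves $\alpha\sim2\Theta\Lambda$.

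The function $s\mapsto\frac1{a+b}\int_{-b}^ae^{sy}dy$ is positive, strictly convex and coercive. At $0$ it has value $1$ and derivative $(a-b)/2$. This gives the statement about $\Theta$.

### 5.6 The constant $\alpha$ in case (ii)

Put $\Gamma=h_+(\sigma_0)-h_-(\sigma_0)>0$. Both $\varepsilon\log Q_-$ and $\varepsilon\log N_-$ tend to $-\Gamma$. For $\rho$ of mean $\ell^*$, (21) gives

$$M(\sigma)-M(\lambda)=(P_--Q_-)\big(A_+'(\sigma)-A_-'(\sigma)\big)+O(\omega). \tag{29}$$

*Lower bound.* Choose $\rho$ with $D/F\sim\alpha$ and put $\sigma=\rho(H')$. By $\alpha\le2\Lambda$ and Lemma 7, $\sigma\to\sigma_0$ and $\omega$ is exponentially small. From (15) and (29),

$$\lambda-\sigma\le C(Q_-+\omega)=o(\varepsilon).$$

Since $h_-$ is decreasing, $k_-(\sigma)\ge(1-o(1))k_-(\lambda)$. Now (4), (21), (S5) and (22) give

$$F\le\varepsilon\mathrm{KL}(\rho|\gamma_\sigma)\le\varepsilon\mathrm{KL}(P|Q)+C\omega^2\le\Big(\frac{\Gamma+o(1)}{4\varepsilon K_-}+C\varepsilon^{-8}\Big)D\le\frac{\Gamma+o(1)}{4\varepsilon k_-(\lambda)}\,D .$$

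*Upper bound.* Set $\sigma=\lambda+\varepsilon^2$. Since $x_-(\sigma_0)<\ell^*<M(\sigma)$, some test measure has mean $\ell^*$. By (15) and (29), it has $P_-\ge c\varepsilon^2$. As $K_+/K_-$ is exponentially small,

$$D_\sigma(\rho)\sim4\varepsilon P_-k_-(\lambda).$$

On the other hand,

$$F(\rho)\ge\varepsilon\mathrm{KL}(P|N)\ge\varepsilon P_-\big(\log(P_-/N_-)-1\big)\sim\Gamma P_-.$$

So $\alpha\le(4+o(1))\,\varepsilon k_-(\lambda)/\Gamma$. This completes the proof of Theorem 3. ∎
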